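\documentclass[10pt,a4paper,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[top=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}

\title{Bounding the Lagrangian Hofer metric by shrinking all bars at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dietzsch's bound on the Hofer distance between two equators of the cylinder in terms of their Floer barcode. The proof uses a discrete form of curve shortening, which shortens all bars at the same rate. It also replaces the exponential weights in the bound by $1$.
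\end{abstract}

\maketitle

\section{Introduction and main results}

Equip the cylinder $\Sigma=S^1\times(-1,1)$ with the area form $\omega=\dd q\wedge \dd p$, and put $L_0=S^1\times\{0\}$. An \emph{equator} is the image of $L_0$ under a compactly supported Hamiltonian diffeomorphism. The Hofer distance between two equators is
\[
d_H(L,L')=\inf\Big\{\int_0^1(\max H_t-\min H_t)\,\dd t \;\Big|\; \phi^H_1(L)=L'\Big\},
\]
where $H$ ranges over compactly supported Hamiltonians.

If $L$ and $L'$ meet transversely in $2n$ points, the barcode of their filtered Floer complex over $\Z_2$ has two infinite bars and $n-1$ finite ones. The distance between the starting points of the infinite bars is the spectral distance $\gamma(L,L')$. We write $\beta_1(L,L')\geq\dots\geq\beta_{n-1}(L,L')$ for the lengths of the finite bars. Dietzsch \cite[Theorem 1.1]{Die} proved that
\begin{equation}\label{eq:D}
d_H(L,L')\leq\sum_{j=1}^{n-1}2^j\beta_j(L,L')+\gamma(L,L').
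\end{equation}
We obtain \eqref{eq:D} from the following stronger statement.

\begin{thm}\label{thm:main}
If two equators $L$ and $L'$ meet transversely in $2n$ points, then
\[
d_H(L,L')\leq\sum_{j=1}^{n-1}\beta_j(L,L')+\gamma(L,L').
\]
\end{thm}

Since $\beta_1\leq\gamma\leq d_H$ by \cite{KS}, the factor $2^n$ in \cite[Corollary 1.2]{Die} becomes linear.

\begin{cor}
Under the same assumptions, $\gamma(L,L')\leq d_H(L,L')\leq n\,\gamma(L,L')$.
\end{cor}

\subsection{Relation to previous work}
Estimating the Hofer distance by deleting innermost bigons, or \emph{leaves}, is an idea of Khanevsky \cite{Kha}. Dietzsch shows that the shortest bar is represented by a leaf, deletes this leaf with Khanevsky's construction, and controls the remaining bars by stability. A deletion may lengthen the other bars, and these losses add up to the weights $2^j$.

We keep her induction on the number of intersection points, but first move the whole curve so that all leaves shrink together. The effect on the barcode is known exactly, and the loss in total bar length pays for the motion. A leaf is deleted only once it is arbitrarily small. We therefore never need to match a bar with a leaf, to transport area along trees, or to assume that the actions are distinct. No result of \cite{Die} or \cite{Kha} is used. From Floer theory we take only the general facts in section \ref{subsec:barcodes}.

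The motion is modelled on curve shortening, under which areas of discs change at a rate governed by their Maslov index; see Palmer--Woodward \cite{PW} for this principle in Floer theory. Shrinking a bigon before cancelling it also appears in Auroux--Smith \cite[Section 3]{AS}. Humili\`ere \cite{Hum} used the Maslov index, in a different way, to bound the Hofer distance between diameters of the disc.

\subsection{Outline of proof}\label{subsec:outline}
Both sides of the inequality are invariant under Hamiltonian diffeomorphisms. So we consider a pair $(L_0,K)$, where from now on $K$ is an equator meeting $L_0$ transversely in $2n$ points, and we set
\[
\ell(K)=\sum_{j=1}^{n-1}\beta_j(L_0,K)+\gamma(L_0,K).
\]
The $2n$ components of $K\setminus L_0$ are called \emph{arcs}, and the components of $\Sigma\setminus(L_0\cup K)$ are called \emph{regions}. A region is \emph{bounded} if its closure is compact. A \emph{leaf} is a bounded region with only one arc in its boundary. An innermost arc cuts off a leaf, so leaves exist.

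The main step is the following.

\begin{prop}\label{prop:shrink}
Suppose that every bounded region has area greater than $\epsilon>0$. Then some diffeomorphism of $\Sigma$, equal to the identity near $L_0$, takes $K$ to an equator $K'$ such that
\begin{enumerate}
\item $d_H(K,K')\leq n\epsilon$,
\item each leaf loses area $\epsilon$, and no other region loses area,
\item $\ell(K')=\ell(K)-n\epsilon$.
\end{enumerate}
\end{prop}

We also need two elementary statements.

\begin{prop}\label{prop:base}
If $n=1$, then $d_H(L_0,K)\leq\gamma(L_0,K)$.
\end{prop}

\begin{prop}\label{prop:delete}
Let $n\geq2$. Suppose that some leaf has area at most $\epsilon$, and that all regions other than leaves have area greater than $2\epsilon$. Then there is an equator $K'$ with $d_H(K,K')\leq2\epsilon$ that meets $L_0$ transversely in $2n-2$ points.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
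We show $d_H(L_0,K)\leq\ell(K)$ by induction on $n$.

\textit{Base case:} This is Proposition \ref{prop:base}.

\textit{Induction step:} Let $n\geq2$. Take $\epsilon>0$ so small that all regions other than leaves have area greater than $2\epsilon$. Apply Proposition \ref{prop:shrink} repeatedly, for as long as all leaves have area greater than $\epsilon$. By (2), the condition on the other regions persists, and the process stops after some number $k\geq0$ of steps. We reach an equator $K_1$ that has a leaf of area at most $\epsilon$ and satisfies
\[
d_H(K,K_1)\leq kn\epsilon,\qquad \ell(K_1)=\ell(K)-kn\epsilon.
\]
Proposition \ref{prop:delete} gives an equator $K_2$ with $2n-2$ intersection points and $d_H(K_1,K_2)\leq2\epsilon$. By stability (fact (F3) below), each of the $n-1$ terms of $\ell(K_2)$ exceeds the corresponding term of $\ell(K_1)$ by at most $2\epsilon$. The induction hypothesis for $K_2$ now yields
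\begin{align*}
d_H(L_0,K)&\leq\ell(K_2)+2\epsilon+kn\epsilon\\
&\leq\ell(K_1)+2n\epsilon+kn\epsilon=\ell(K)+2n\epsilon.
\end{align*}
Let $\epsilon\to0$.
\end{proof}

\subsection{Organisation of the paper}
Section \ref{sec:HF} collects the background from Floer theory. Section \ref{sec:push} estimates the Hofer cost of pushing an equator sideways and deduces Propositions \ref{prop:base} and \ref{prop:delete}. Section \ref{sec:shrink} proves Proposition \ref{prop:shrink}.

\section{Persistent Floer homology}\label{sec:HF}

\subsection{Lunes, action and degree}
Let $\mathbb D$ be the closed upper half of the unit disc. A \emph{lune} from $x$ to $y$ is an orientation-preserving immersion $u\colon\mathbb D\to\Sigma$ that sends the diameter into $L_0$ and the semicircle into $K$, with $u(-1)=x$ and $u(1)=y$. The complex $\CF(L_0,K)$ is generated over $\Z_2$ by $L_0\cap K$, and its differential $\partial$ counts lunes up to reparametrisation. It agrees with the complex defined by holomorphic strips \cite[Section 12]{dSRS}.

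The \emph{action} $\A$ is the restriction to $L_0\cap K$ of a primitive of $-p\,\dd q|_K$. The action of a chain is the largest action of a generator occurring in it. To define the degree, orient $K$ and let $\theta\colon K\to\R$ be a continuous choice of the angle from $\partial_q$ to the tangent of $K$. Such a choice exists because $K$ is isotopic to $L_0$. The \emph{Maslov degree} of $x\in L_0\cap K$ is $\mu(x)=\lfloor\theta(x)/\pi\rfloor$. Both $\A$ and $\mu$ matter only up to additive constants.

Every lune $u$ from $x$ to $y$ satisfies
\begin{equation}\label{eq:lune}
\A(x)-\A(y)=\int_{\mathbb D}u^*\omega,\qquad \mu(x)-\mu(y)=1.
\end{equation}
The first identity is Stokes' theorem. For the second, let $\alpha_x,\alpha_y\in(0,\pi)$ be the interior angles of $u$. Then $\theta(x)-\alpha_x$ and $\theta(y)+\alpha_y$ are multiples of $\pi$. They are equal, by the Gauss--Bonnet formula for the flat metric pulled back by $u$.

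\subsection{The barcode}\label{subsec:barcodes}
We use three standard facts.

\begin{itemize}
\item[(F1)] \emph{Normal form} \cite{Bar,UZ}. The complex has a basis of homogeneous chains $v_i$, $\partial v_i$, $g_j$ with $\partial g_j=0$ which is \emph{orthogonal}: the action of a sum of distinct basis elements is the largest of their actions. For any such basis, the bars are $[\A(\partial v_i),\A(v_i))$ and $[\A(g_j),\infty)$.

\item[(F2)] \emph{Spectral invariants} \cite{Vit,Lec,KS}. Up to a shift of degree, the homology is $H_*(S^1;\Z_2)$, and the spectral invariant of the fundamental class is at least that of the point class. Thus there are two cycles $g_0,g_1$ in (F1), with $\mu(g_1)=\mu(g_0)+1$ and $\gamma(L_0,K)=\A(g_1)-\A(g_0)$.

\item[(F3)] \emph{Stability} \cite{KS,UZ}. If $K$ and $K'$ are equators transverse to $L_0$, then
\[
|\beta_j(L_0,K)-\beta_j(L_0,K')|\leq d_H(K,K'),\qquad
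|\gamma(L_0,K)-\gamma(L_0,K')|\leq d_H(K,K'),
\]
where $\beta_j=0$ if there are fewer than $j$ finite bars.
\end{itemize}

\subsection{Half-discs}\label{subsec:halfdiscs}
The curve $L_0$ cuts $\Sigma$ into two half-cylinders, each containing $n$ arcs. An arc $e$ cuts off from its half-cylinder a closed disc $D_e$, bounded by $e$ and a segment of $L_0$. This \emph{half-disc} is an embedded lune between the endpoints of $e$.

Two half-discs on the same side of $L_0$ are nested or disjoint. Let $R_e$ be the region inside $D_e$ that is adjacent to $e$. It is the interior of $D_e$ with all smaller half-discs removed. Hence \emph{$e\mapsto R_e$ is a bijection from the arcs to the bounded regions}, and $R_e$ is a leaf exactly when $D_e$ contains no other arc. The bounded regions are open discs, and the two remaining regions are open annuli.

\section{Pushing an equator}\label{sec:push}

\subsection{Graphs}
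All our Hofer estimates come from the familiar bound for graphs of exact forms (compare \cite{Mil}). The coordinates in the following version need not be symplectic.

\begin{lem}\label{lem:graph}
Let $L$ be an equator. Identify an open neighbourhood of $L$ diffeomorphically with $S^1\times\R$, with coordinates $(s,t)$, so that $L=\{t=0\}$. Let $L'=\{t=f(s)\}$ for a smooth function $f$. If the sets $\{0<t<f(s)\}$ and $\{f(s)<t<0\}$ have the same $\omega$-area $a$, then $L'$ is an equator and $d_H(L,L')\leq a$.
\end{lem}

\begin{proof}
Write $\omega=\rho\,\dd s\wedge\dd t$, reversing $s$ if necessary so that $\rho>0$. Replace $t$ by the coordinate $\tau=\int_0^t\rho(s,r)\,\dd r$. Then $\omega=\dd s\wedge\dd\tau$ and $L'=\{\tau=g(s)\}$, where the positive and negative parts of $g$ both have integral $a$. Hence $g=h'$ for a function $h\colon S^1\to[0,a]$. Multiply $h(s)$ by a compactly supported cut-off function with values in $[0,1]$ that equals $1$ near the compact set between the two curves. Up to sign, the product generates a flow that moves $L$ through the graphs $\{\tau=rg(s)\}$, $0\leq r\leq1$. Its oscillation is at most $a$.
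\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:base}]
There are two half-discs, one on each side of $L_0$. Their bases are complementary segments of $L_0$, since $K$ is not contractible. By \eqref{eq:lune} both have area $|\A(x)-\A(y)|$, where $L_0\cap K=\{x,y\}$. This number is $\gamma(L_0,K)$, as both bars are infinite.

The curves $L_0$ and $K$ cut $\Sigma$ into two bigons and two annuli, in the same pattern as $\{t=0\}$ and $\{t=\sin s\}$ cut $(\R/2\pi\Z)\times\R$. The two configurations are therefore diffeomorphic: identify neighbourhoods of the curves, and extend over the complementary discs and annuli. Now apply Lemma \ref{lem:graph}.
\end{proof}

\subsection{Rectangles}
A \emph{rectangle on $K$} is a smoothly embedded square $Q\cong[0,1]^2$, with coordinates $(s,t)$, that meets $K$ exactly in its bottom side $\{t=0\}$. To \emph{push $K$ by area $a$ in $Q$} is to replace this side by the graph of a smooth function $[0,1]\to[0,1)$ that vanishes near $0$ and $1$, with $\omega$-area $a$ under the graph. This is possible whenever $0<a<\omega(Q)$. The new curve is the image of $K$ under an isotopy supported in any given neighbourhood of $Q$.

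If an arc $e$ lies in the boundary of a region $R$, then
\begin{equation}\label{eq:room}
\text{$R\cup e$ contains rectangles on $K$ of area arbitrarily close to $\omega(R)$.}
\end{equation}
Indeed, if $R$ is bounded, then $R\cup e$ is diffeomorphic to a closed half-plane, which is exhausted by rectangles. If $R$ is an annulus, first cut it along a ray from one of its corners to the end of $\Sigma$.

\begin{lem}\label{lem:push}
Take $2m$ disjoint rectangles on $K$, of which $m$ lie on each side of $K$. Push $K$ by the same area $a$ in each of them. The result is an equator $K'$ with $d_H(K,K')\leq ma$.
\end{lem}

\begin{proof}
By a partition of unity, there is a compactly supported vector field transverse to $K$ that equals $\partial_t$ on the rectangles on one side of $K$ and $-\partial_t$ on the others. Since $K$ separates $\Sigma$, a trajectory crosses $K$ at most once. So the flow identifies $K\times\R$ with an open neighbourhood of $K$. In these coordinates $K'$ is a graph that encloses area $ma$ on each side of $K$, and Lemma \ref{lem:graph} applies.
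\end{proof}

\subsection{Deletion of a small leaf}

\begin{proof}[Proof of Proposition \ref{prop:delete}]
Let $R_e$ be a leaf of area at most $\epsilon$, and let $R$ be the region on the other side of $e$. The boundary of $R$ contains an arc $e'\neq e$. If $R$ is bounded, take the arc with $R=R_{e'}$. Otherwise take another outermost arc in the same half-cylinder; one exists because $n\geq2$ and $D_e$ contains no other arc. In particular $R$ is not a leaf, so \eqref{eq:room} gives a rectangle $Q'\subset R\cup e'$ of area greater than $2\epsilon$. It is disjoint from $D_e$ and from $L_0$.

Now thicken $D_e$ slightly, on its own side of $K$, to a rectangle $Q$ on $K$ whose bottom side extends $e$ a little past both endpoints. If the thickening is thin enough, then $\omega(Q)<2\epsilon$, $Q\cap Q'=\emptyset$ and $Q\cap L_0=D_e\cap L_0$. As $D_e$ misses the other three sides of $Q$, we can push $K$ in $Q$ to a graph that passes above $D_e$. Push $K$ by the same area in $Q'$. This removes the two endpoints of $e$ from $L_0\cap K$ and changes nothing else near $L_0$. The rectangles lie on opposite sides of $K$, so Lemma \ref{lem:push} bounds the cost by $2\epsilon$.
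\end{proof}

\section{Shrinking all bars}\label{sec:shrink}

We now push every arc into its own half-disc, as in Figure \ref{fig:shrink}.

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[thick,scale=0.6]
\fill[red!20] (4,0) arc (0:180:1) -- cycle;
\fill[red!20] (6,0) arc (0:-180:1) -- cycle;
\draw (0,0) -- (8,0);
\draw[blue] (0,0) arc (180:0:3) arc (0:-180:1) arc (0:180:1) arc (180:360:3);
\draw[->] (3,3) -- (3,2.3);
\draw[->] (3,1) -- (3,0.3);
\draw[->] (5,-1) -- (5,-0.3);
\draw[->] (5,-3) -- (5,-2.3);
\foreach \x in {0,2,4,6,8} {\fill (\x,0) circle (3pt);}
\node[below left] at (0,0) {$2$};
\node[below left] at (2,0) {$1$};
\node[below left] at (4,0) {$0$};
\node[above right] at (6,0) {$1$};
\node[above right] at (8,0) {$2$};
\node[blue] at (0.4,2.5) {$K$};
\node[below] at (7,0) {$L_0$};
\end{tikzpicture}
\caption{The motion for $n=2$. The two outermost points are identified, the leaves are shaded, and the numbers are Maslov degrees up to a constant.}
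\label{fig:shrink}
\end{figure}

\begin{proof}[Proof of Proposition \ref{prop:shrink}]
For each arc $e$, use \eqref{eq:room} to choose a rectangle $Q_e\subset R_e\cup e$ of area greater than $\epsilon$. Different arcs have different regions $R_e$, so these rectangles are pairwise disjoint. They also avoid $L_0$. Let $K'$ be obtained by pushing $K$ by area $\epsilon$ in every $Q_e$. Then $K'=\psi(K)$ for an orientation-preserving diffeomorphism $\psi$ that is the identity near $L_0$.

(1) Travel once around $K$. By \eqref{eq:lune}, the degree $\mu$ goes up by $1$ along an arc $e$ if $D_e$ lies to the left of $e$, and down by $1$ if it lies to the right. The total change is zero, so $n$ of the rectangles lie on each side of $K$. By Lemma \ref{lem:push}, $K'$ is an equator and $d_H(K,K')\leq n\epsilon$.

(2) The region $R_e$ loses area $\epsilon$ along $e$ and gains area $\epsilon$ along every other arc in its boundary. So it has a net loss only if it is a leaf, and then the loss is $\epsilon$. The two unbounded regions only gain area.

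(3) Composition with $\psi$ matches the lunes of $(L_0,K)$ with those of $(L_0,K')$. The two Floer complexes thus have the same generators and the same differential. They also have the same grading up to a constant, because \eqref{eq:lune} for the half-discs determines $\mu$. Let $\A'$ be the action for $K'$. Every half-disc has lost area exactly $\epsilon$, so by \eqref{eq:lune} the function $\A'-\A+\epsilon\mu$ takes equal values at the two ends of every arc. It is therefore constant, and we may normalise $\A'$ so that
\[
\A'=\A-\epsilon\mu.
\]
In each degree the filtration is merely translated. Hence a basis as in (F1) for $\A$ is also one for $\A'$. By (F1) and (F2), the $n$ terms of $\ell$ are the differences
\[
\A(v_i)-\A(\partial v_i)\quad(1\leq i\leq n-1)\qquad\text{and}\qquad\A(g_1)-\A(g_0).
\]
In each of them the first chain has degree one more than the second. So each term drops by exactly $\epsilon$, and $\ell(K')=\ell(K)-n\epsilon$.
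\end{proof}

\end{document}
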